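\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TB}{\mathsf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\Bbbk}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Nb}{Nb}

\begin{document}

\title[Higher monodromy of graphic arrangements]{Monodromy in higher degrees on Milnor fibers of graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\u acinic and Papadima expressed the monodromy on the first homology of the Milnor fiber of a subarrangement of type $A$, $B$ or $D$ through Aomoto complexes modulo $p$. We extend their formula to all degrees up to one third of the vertex cover number of the graph, and list the graphs with non-trivial monodromy in that range. In each degree, we find the exact set of orders of eigenvalues occurring in large rank. In degree two, we compute the monodromy for all ordinary graphs of rank at least four, and for all graphs of type $B$ on at least nine vertices.
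\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\A$ be a central arrangement of $n$ hyperplanes in $\C^{\ell}$, with complement $M$ and Milnor fiber $F$. The monodromy splits the rational homology of $F$ into cyclotomic pieces,
\[
H_q(F,\Q)=\bigoplus_{d\ge 1}\big(\Q[t]/\Phi_d\big)^{b_{q,d}},
\]
where $b_{q,d}=0$ unless $d\mid n$. The $b_{q,1}$ are the Betti numbers of the projectivized complement, so they can be read off the intersection lattice \cite{OT}. For a prime $p$, the lattice also provides the \emph{Aomoto complex}: the Orlik--Solomon algebra in characteristic $p$, with differential given by multiplication by $\sum_H a_H$. We write $\beta_{q,p}$ for the dimension of its $q$th cohomology.

A \emph{graph} $\G$ on a set $V$ of $\ell$ vertices will encode a subarrangement $\A=\A(\G)$ of the Coxeter arrangement $\TB_V$ of type $B$. An edge stands for a hyperplane $x_a=\pm x_b$, and a loop for a hyperplane $x_a=0$. We assume that each vertex carries an edge or a loop. The graph is \emph{unsigned} if all its hyperplanes have the form $x_a=x_b$.

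M\u acinic and Papadima \cite{MP} settled the case $q=1$ for these arrangements. In rank at least $3$, they proved that $b_{1,d}=0$ for $d\ne 1,3$, that $\beta_{1,p}=0$ for $p\ne 3$, and that $b_{1,3}=\beta_{1,3}$. This last number is $1$ when $\A$ is lattice-isotopic to $A_3=D_3$ or $D_4$, and $0$ otherwise. Degree one has since been studied for wider classes of arrangements; see \cite{PS2} for triple points, \cite{MPP, Di} for complex reflection arrangements, and \cite{XYZ} for the general bound $d\le 5$.

Our subject is the case $q>1$. Here large rank no longer forces the monodromy to be trivial: we will see that $b_{2,2}=1$ for all complete bipartite graphs $K_{2,m}$ with $m\ge 3$. The role of the rank is taken over by the \emph{vertex cover number} $\tau=\tau(\G)$, the least size of a set of vertices meeting all edges. Loops are ignored in this definition.

\begin{thm}\label{A}
Let $\G$ be an arbitrary graph, and let $q\ge 1$.
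\begin{enumerate}
\item If $\tau>2q$, then $b_{q,d}=0$ for $d\ne 1,3$, and $\beta_{q,p}=0$ for $p\ne 3$.
\item If $\tau>3q$, then $\beta_{q,p}=0$ for all $p$, and $H_q(F,\Z)$ is a free abelian group with trivial monodromy.
\item If $\tau=3q$, then $b_{q,3}=\beta_{q,3}$. This number is $1$ if, up to sign changes of the coordinates, each connected component of $\G$ defines a full Coxeter arrangement $A_{3k}$ or $D_{3k+1}$, with $k\ge1$ depending on the component. Otherwise it is $0$.
\item Consequently, whenever $q\le \tau/3$,
\[
H_q(F,\Q)=\big(\Q[t]/\Phi_1\big)^{b_{q,1}}\oplus\big(\Q[t]/\Phi_3\big)^{\beta_{q,3}}.
\]
\end{enumerate}
\end{thm}

For $q=1$, the list in (3) consists of $A_3$ and $D_4$. By (3), the bound in (2) is optimal for all $q$. The bound in (1) is optimal for even $q$, because $b_{q,2}\neq 0$ for the complete graph $K_{2q+1}$; see \S\ref{known}.

With no assumption on $\tau$, other eigenvalues appear. In large rank we can say exactly which ones.

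\begin{thm}\label{B}
Let $q\ge 1$.
\begin{enumerate}
\item If $\ell>4q$ and $b_{q,d}\ne 0$, then $d\le 2\lfloor q/2\rfloor+1$. If moreover $\G$ is unsigned, then $d\le\lfloor q/2\rfloor+1$.
\item In both cases, each $d\ge 2$ satisfying the inequality occurs in degree $q$, for graphs with arbitrarily many vertices.
\end{enumerate}
\end{thm}

In degree two we obtain a formula which does not involve $\tau$. Let $\kappa_d$ be the number of hyperplanes $\Pi\in\TB_V\setminus\A$ with the following property: for each $H\in\A$, the number of hyperplanes of $\A$ containing $\Pi\cap H$ is divisible by $d$. Recall that the \emph{blocks} of a graph are its bridges and its maximal $2$-connected subgraphs.

\begin{thm}\label{C}
Suppose that $\ell\ge 9$, or that $\G$ is unsigned of rank at least $4$. Then $\beta_{2,p}=0$ for $p\ge 5$, and
\[
H_2(F,\Q)=\big(\Q[t]/\Phi_1\big)^{b_{2,1}}\oplus\big(\Q[t]/\Phi_2\big)^{\beta_{2,2}}\oplus\big(\Q[t]/\Phi_3\big)^{\beta_{2,3}}.
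\]
\begin{enumerate}
\item If $\ell\ge 9$, then $\beta_{2,p}=\kappa_p$.
\item If $\G$ is unsigned of rank at least $4$, then $(\beta_{2,2},\beta_{2,3})$ equals
\begin{itemize}
\item $(1,0)$ for $K_{2,m}$ with $m\ge 3$;
\item $(2,0)$ for $K_5$;
\item $(0,1)$ for $K_5$ minus an edge, for $K_6$, for $K_7$, and for the graphs with exactly two blocks, each a $K_3$ or a $K_4$;
\item $(0,0)$ for all other graphs.
\end{itemize}
\end{enumerate}
\end{thm}

The product $D_4\times D_4$ shows that (1) fails for $\ell=8$. Finitely many graphs with signs or loops, all on at most $8$ vertices, are not covered by Theorem \ref{C}, and we do not classify them.

The closest earlier results in higher degree concern full Coxeter arrangements. Settepanella \cite{S} used the Salvetti complex to show that, in types $A$, $B$ and $D$, the rational monodromy on $H_q$ is trivial in large rank. Miller and Tosteson \cite{MT} proved an integral version in type $A$. Small complete graphs were computed in \cite{CS, De}, and the rational monodromy of $K_5$, $K_6$, $K_7$ is not new. The existence of the classes on complete graphs is due to Frenkel \cite{Fr} and De Concini--Procesi--Salvetti \cite{DPS}.

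Our proofs compare $\A$ with restrictions of $\TB_V$. Their groups are iterated extensions of free groups, a structure applied to twisted homology by Cohen and Suciu \cite{CS}. As in the nonresonance theorems of \cite{CDO}, central elements of local groups detect vanishing. We show that a non-zero class of degree $q$ yields a trivial representation after at most $q$ well-chosen vertices have been eliminated. Each edge in a matching of the remaining graph must then use up some of the eliminated vertices, and this bounds $\tau$.

\section{Twisted cohomology and Aomoto complexes}

\subsection{}\label{settings}
Let $\B$ be a central arrangement with integer weights $m_H$, and let $\k$ be an algebraically closed field. We work in two settings at once.
\begin{itemize}
\item[(T)] We fix $t\in\k^*$ of finite order $d>1$ and put $[m]=t^m$. Then $H^*(\B)$ is the cohomology of the complement with coefficients in the rank one local system with monodromies $[m_H]$.
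\item[(M)] The field has characteristic $p$, and we put $d=p$ and $[m]=m\bmod p$. Then $H^*(\B)$ is the cohomology of the Orlik--Solomon algebra with differential $\sum [m_H]a_H$.
\end{itemize}
In both settings, $[m]=[0]$ if and only if $d\mid m$. Hyperplanes of $\A(\G)$ have weight $1$, and any hyperplane that we adjoin has weight $0$. In a restriction $\B^Y$, the weights of hyperplanes with the same trace are added.

The following facts are standard in both settings. The K\"unneth formula holds. The cohomology vanishes unless $d$ divides the total weight, and $H^0(\B)\ne0$ exactly when $d$ divides all weights. There are natural restriction maps $H^*(\B)\to H^*(\B_X)$ to the localizations at flats. Finally, if $\Pi\in \B$ has weight $0$, there is an exact sequence
\begin{equation}\label{gysin}
H^{q-2}(\B^{\Pi})\longrightarrow H^q(\B\setminus\{\Pi\})\longrightarrow H^q(\B).
\end{equation}
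This is the Gysin sequence in (T), and it comes from deletion--restriction \cite{OT} in (M).

\begin{lemma}\label{strata}
Let $\A\subset\B$ be weighted arrangements, with weight $0$ on $\B\setminus\A$. If $H^q(\A)\to H^q(\B)$ is not injective, then $H^{q-2c}(\B^Y)\ne 0$ for some flat $Y$ of codimension $c\ge 1$, which is an intersection of members of $\B\setminus\A$ and lies in no member of $\A$.
\end{lemma}

\begin{proof}
Adjoin the missing hyperplanes one by one. By \eqref{gysin}, there are $\Pi\in\B\setminus\A$ and a subarrangement $\A'\subset\B^{\Pi}$, containing all traces of members of $\A$, with $H^{q-2}(\A')\ne0$. If $H^{q-2}(\B^\Pi)\neq 0$, take $Y=\Pi$. Otherwise apply induction on $q$ to $\A'\subset\B^\Pi$.
\end{proof}

A flat $Y$ of $\TB_V$ is obtained by setting some coordinates equal to zero, and grouping the others into \emph{classes} of coordinates equal up to prescribed signs. Thus $\TB_V^Y=\TB_S$, where $S$ is the set of classes. A vertex forming a class by itself is called \emph{single}. If $Y$ has codimension $c$, then at most $2c$ vertices are not single, and any $j$ classes contain at most $j+c$ vertices.

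\subsection{}
Let $P(\B)$ be the fundamental group of the complement in (T), and the holonomy Lie algebra over $\k$ in (M). The latter has generators $g_H$, subject to the relations that $g_H$ commutes with $\sum_{H'\supset X}g_{H'}$ for each rank two flat $X\subset H$. Let $L$ be the one-dimensional module on which the generator attached to $H$ acts by $[m_H]$. If $\B$ is fiber-type, then
\[
H^*(\B)=H^*(P(\B),L).
\]
In (T) this holds by asphericity \cite{FR}. In (M) it holds because the Orlik--Solomon algebra is Koszul, with dual the enveloping algebra of $P(\B)$ \cite{SY}.

We use the language of groups. In (M), subgroups, normal subgroups and $1$-cocycles are to be read as subalgebras, ideals and derivations. In both settings, acting trivially means acting by $[0]$. All modules are finite-dimensional. A module on which a central element acts by a scalar other than $[0]$ has no cohomology.

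Write $P_S=P(\TB_S)$. Forgetting the coordinate $v\in S$ gives an extension
\[
1\to F_v\to P_S\to P_{S-v}\to 1,
\]
where $F_v$ is free on generators $g_\pi$ indexed by the \emph{punctures} $\pi\in\{0,\pm x_a : a\in S-v\}$; see \cite{FR, J}. The subgroups $F_v$ generate $P_S$. The Hochschild--Serre spectral sequence has two rows, so it gives a natural map
\begin{equation}\label{hs}
H^j(P_S,W)\longrightarrow H^{j-1}\big(P_{S-v},H^1(F_v,W)\big).
\end{equation}
This map is an isomorphism if $W$ has no $F_v$-invariants.

\subsection{}\label{known}
Take $\k=\C$ in (T). The Wang sequence gives
\begin{equation}\label{wang}
\dim H^q(\A)=b_{q,d}+b_{q-1,d}.
\end{equation}
For $d=p$ prime, we have the modular bound \cite{CO, PS1}
\begin{equation}\label{modular}
b_{q,p}+b_{q-1,p}\le\beta_{q,p}.
\end{equation}

We need one existence result. Let the generators of the braid group $\mathrm{Br}_m$ act on $\Lambda=\Q[s^{\pm1}]$ by $-s$. If $h\ge 3$, $k\ge1$ and $m\in\{hk,hk+1\}$, then $H^{(h-2)k+1}(\mathrm{Br}_m,\Lambda)$ contains $\Lambda/\Phi_h$ \cite{Fr, DPS}. Hence $H^{(h-2)k}(\mathrm{Br}_m,\C_{-s})\ne0$ for each primitive $h$th root of unity $s$. By transfer, this group embeds in the cohomology of $\A(K_m)$ for $t=s^2$, and $s$ and $-s$ give different isotypic summands. For $h=3$ and $h=4$ we obtain
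\begin{align}
H^k(\A(K_m))&\neq 0 &&\text{for } d=3,\ m\in\{3k,3k+1\},\label{ex3}\\
\dim H^{2k}(\A(K_{4k+1}))&\ge 2 &&\text{for } d=2.\label{ex2}
\end{align}

\section{Elimination of vertices}\label{elim}

In this section, $\TB_S$ carries arbitrary weights.

\subsection{}
A \emph{cluster} in $S$ is a subset $C$ with at least two elements, together with signs $\epsilon_a$ for $a\in C$, given up to a common sign. It defines the flat $X_C$ on which the $\epsilon_ax_a$ coincide. Let $e(C)$ be the total weight of the hyperplanes containing $X_C$.

A \emph{system} $\bC$ is a family of disjoint clusters. The localization of $\TB_S$ at $\bigcap_{C\in\bC}X_C$ is a product of braid arrangements. Its group $G_{\bC}=\prod G_C$ maps to $P_S$, by a map which is well defined up to conjugacy. The \emph{twist} $z_C\in G_C$ is the full twist in (T), and the sum of the generators in (M). It is central, and acts on $L$ by $[e(C)]$.

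Let $\bC$ be a system in $S-v$. We partition the punctures for $v$ into packets. Each $C\in\bC$ gives two \emph{inner} packets, $\{\epsilon_ax_a\}_{a\in C}$ and $\{-\epsilon_ax_a\}_{a\in C}$. Each remaining puncture is an \emph{outer} packet. For an inner packet $\alpha$ at $C$, let $\bC^\alpha$ be the system obtained by adding $v$ to $C$ with the corresponding sign.

\begin{lemma}\label{free}
The group $F_v$ is the free product of subgroups $F_\alpha=\langle g_\pi:\pi\in\alpha\rangle$, each normalized by $G_\bC$. The factor $G_C$ commutes with $F_\alpha$ unless $\alpha$ is a packet at $C$. For $\alpha$ inner, $F_\alpha\rtimes G_\bC=G_{\bC^\alpha}$.
\end{lemma}

\begin{proof}
In (T), choose a general point $y$ of the flat of $\bC$, and small disjoint discs around the distinct numbers among $0,\pm y_a$. Near $y$, each disc contains one packet. Fix a base point for $x_v$ outside the discs, and join it to them by disjoint arcs. Let $F_\alpha$ be the fundamental group of the punctured disc of $\alpha$. An element of $G_C$ is realized by moving punctures inside the two discs of $C$ only, which gives the first two assertions. The last one is the fibration forgetting $v$ for the enlarged cluster. In (M), the assertions are read off the defining relations.
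\end{proof}

For a $P_S$-module $W$, it follows that the $1$-cocycles split,
\begin{equation}\label{split}
Z^1(F_v,W)=\bigoplus_\alpha Z^1(F_\alpha,W),
\end{equation}
as a $G_\bC$-module. If $\alpha$ is not at $C$, then $G_C$ acts on $Z^1(F_\alpha,W)$ through the values of the cocycles. In particular, the restriction map
\begin{equation}\label{res}
H^1(F_v,W)\longrightarrow\bigoplus_{\alpha\text{ inner}}H^1(F_\alpha,W)
\end{equation}
is onto, and its kernel is a quotient of a sum of copies of the $G_\bC$-module $W$.

\begin{definition}
For $Q\subset S$, we define \emph{$Q$-modules}, which are modules over $P_{S\setminus Q}$, by induction. The module $L$ is a $\emptyset$-module. If $W$ is a $Q$-module and $v\notin Q$, then each subquotient of $H^1(F_v,W)$ is a $(Q\cup v)$-module.
\end{definition}

\begin{lemma}\label{enlarge}
Let $W$ be a $Q$-module, $\bC$ a system in $S\setminus Q$, and $E$ a composition factor of $W$ over $G_\bC$. Then the clusters $C\in\bC$ can be enlarged to disjoint clusters $C'\subset C\cup Q$ such that each $z_C$ acts on $E$ by $[e(C')]$. Moreover, $G_C$ acts on $E$ through the character $L$ whenever $C'=C$.
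\end{lemma}

\begin{proof}
This is clear for $Q=\emptyset$. Let $W$ be a subquotient of $H^1(F_v,W_0)$. By \eqref{res}, either $E$ is a factor of $W_0$, and induction applies, or $E$ is a factor of $H^1(F_\alpha,E_0)$, where $\alpha$ is a packet at some $C$ and $E_0$ is a factor of $W_0$ over $G_{\bC^\alpha}$.

In the second case, the central element $z_{C\cup v}$ lifts $z_C$, so $z_C$ acts on $E$ by the scalar by which $z_{C\cup v}$ acts on $E_0$. The other factors of $G_\bC$ act through the coefficients. Hence the enlargement of $\bC^\alpha$ given by induction works for $\bC$.
\end{proof}

\begin{lemma}\label{descent}
If $H^j(P_S,L)\ne0$, there is a chain of irreducible modules $L=W_0,W_1,\dots,W_k$, with $k\le j$ and $W_k$ trivial, in which $W_{i}$ is a composition factor of $H^1(F_{v_i},W_{i-1})$ for distinct $v_1,\dots,v_k\in S$.
\end{lemma}

\begin{proof}
Suppose that $W_i$ is irreducible and non-trivial, with non-zero cohomology in degree $j-i$. Some $F_v$ acts non-trivially on it. Since $F_v$ is normal, it has no invariants. By \eqref{hs}, some composition factor of $H^1(F_v,W_i)$ has non-zero cohomology in degree $j-i-1$. This can be repeated at most $j$ times.
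\end{proof}

\section{Vanishing and the vertex cover number}

Let $N_d\ge 3$ be the least integer with $\binom{N_d}{2}\ge d$.

\begin{prop}\label{cover}
Let $Y$ be a flat of $\TB_V$ of codimension $c\ge 0$, lying in no hyperplane of $\A(\G)$, with $H^{q-2c}(\TB_V^Y)\ne0$. Then
\begin{enumerate}
\item $\tau\le q+2(q-c)/(N_d-2)$;
\item $\tau\le 2q$ if $d=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\TB_V^Y=\TB_S$, and take a chain as in Lemma \ref{descent}. It eliminates a set $Q$ of at most $q-2c$ classes, which contain at most $q-c$ vertices. An edge of $\G$ between single vertices is a cluster with $e(C)=1$.

\emph{Part} (1). Take a maximal family $\bC$ of disjoint edges between single vertices outside $Q$, and let $\nu$ be its size. The non-single vertices, the single vertices in $Q$, and the ends of these edges form a vertex cover. So $\tau\le q+2\nu$.

Apply Lemma \ref{enlarge} to the trivial module at the end of the chain. Each $e(C')$ is a positive multiple of $d$. This number counts edges of $\G$ among the vertices in the classes of $C'$, with at most one edge for each pair of vertices. So these classes contain at least $N_d$ vertices, and all but two of them lie in classes from $Q$. Therefore $\nu(N_d-2)\le q-c$.

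\emph{Part} (2). Along the chain, we keep track of a set $S^\circ$ of single vertices not yet eliminated. At the start it consists of all single vertices.

A \emph{test} on a cluster $C\subset S^\circ$ is an element $y_C$ of the group algebra (or enveloping algebra) of $G_C$, of one of two kinds. A test of \emph{cost} $1$ is any element annihilating $L$. A test of cost $2$ is the element $(z_C-[1])^2$, where $C$ is an edge of $\G$. A module has \emph{level} $\lambda$ if it is annihilated by every product of tests on disjoint clusters of total cost greater than $\lambda$. This property passes to subquotients, and $L$ has level $0$.

We claim that at each step of the chain, $S^\circ$ and $\lambda$ can be updated so that $|V\setminus S^\circ|+\lambda$ grows by at most $2$. Let $W$ have level $\lambda$, and let $W'$ be a composition factor of $H^1(F_v,W)$. For a puncture $\pi$, let $U_\pi$ be the kernel of the restriction
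\[
H^1(F_v,W)\longrightarrow H^1(\langle g_\pi\rangle,W).
\]
It is a submodule, because each generator of the base group has a lift commuting with $g_\pi$. In (T), the lift follows the puncture. In (M), the lift of $g_H$ is the sum of the generators other than $g_\pi$ at the flat $H\cap\{x_v=\pi\}$. Hence $W'$ is a factor of some $H^1(F_v,W)/U_\pi$, or of $U=\bigcap_\pi U_\pi$.

\emph{Case} (a): $W'$ is a factor of $H^1(F_v,W)/U_\pi$. Remove $v$ from $S^\circ$, and remove also $a$ if $\pi=\pm x_a$. For a system $\bC$ in the new $S^\circ$, the puncture $\pi$ is outer, so $H^1(\langle g_\pi\rangle,W)$ is a $G_\bC$-quotient of $W$. Thus $W'$ has level $\lambda$.

In the other two cases $W'$ is a factor of $U$. Let $Z'(F_\alpha,W)$ be the space of cocycles restricting to a coboundary on each $\langle g_\pi\rangle$, $\pi\in\alpha$. By \eqref{split}, $U$ is a $G_\bC$-quotient of $\bigoplus_\alpha Z'(F_\alpha,W)$. A product $y$ of tests on $\bC$ of cost greater than $\lambda$ kills the outer summands. For $\alpha$ at $C$, write $y=y_Cy'$. Then $y'$ acts through the values, so $y$ kills $Z'(F_\alpha,W)$ if $y'$ has cost greater than $\lambda$.

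\emph{Case} (b): $v\notin S^\circ$. By the preceding paragraph, $W'$ has level $\lambda+2$.

\emph{Case} (c): $v\in S^\circ$. Remove $v$ from $S^\circ$. We show that $W'$ has level $\lambda+1$. Let $y$ have cost greater than $\lambda+1$. The only situation left to consider is that $y_C$ has cost $2$ and $y'$ has cost $\lambda$. Every test of cost $1$ on $C\cup v$ then kills $y'W$, so $G_{C\cup v}$ acts on $y'W$ through $L$. Hence $y'$ maps $Z'(F_\alpha,W)$ into a sum of copies of $Z'(F_\alpha,L)$.

The dimension of $Z'(F_\alpha,L)$ is $e(C\cup v)-1\in\{0,1,2\}$. If it is positive, the coboundaries form a line on which $z_C$ acts by $[1]$. If it is $2$, the quotient is the line $H^1(F_\alpha,L)$, on which $z_C$ acts by $[3]=[1]$. So $y_C$ kills $Z'(F_\alpha,L)$, and the claim is proved.

At the end of the chain we have $|V\setminus S^\circ|+\lambda\le 2c+2(q-2c)\le 2q$. Tests of cost $2$ act invertibly on the trivial module. Therefore a maximal family of $\nu$ disjoint edges in $S^\circ$ satisfies $2\nu\le\lambda$, and $\tau\le|V\setminus S^\circ|+2\nu\le 2q$.
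\end{proof}

Since $N_d\ge4$ for $d\ge4$, Lemma \ref{strata} and Proposition \ref{cover} give the following.

\begin{corollary}\label{vanish}
In both settings, $H^q(\A)=0$ if $\tau>3q$, or if $\tau>2q$ and $d\ne3$. If $\tau=3q$, then $H^q(\A)\to H^q(\TB_V)$ is injective.
\end{corollary}

\section{The critical degree for $d=3$}

Throughout this section $d=3$. A \emph{triangle} of $\G$ is a cluster of three vertices with $e(C)=3$. A \emph{triangle flat} is the flat $X$ of a system of $q$ triangles. For such a flat, $\A_X=(\TB_V)_X$ is a product of $q$ copies of $A_2$, and $H^q(\A_X)$ is a line.

\begin{prop}\label{detect}
Suppose that $\G-Q$ has $q$ disjoint edges whenever $|Q|\le q$. Then each non-zero class in $H^q(P_V,L)$ has non-zero restriction to some triangle flat.
\end{prop}

\begin{proof}
Say that a system has \emph{type} $k$ if it consists of $k$ edges and of $j=q-k$ clusters of size three with $e(C)\ge1$. We prove, by descending induction on $k=|Q|$, that for each $Q$-module $W$ the map
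\[
H^j(P_{V\setminus Q},W)\longrightarrow\prod_{\bC\text{ of type }k}H^j(G_\bC,W)
\]
is injective. The case $k=0$ gives the result, since $H^*(G_\bC,L)=0$ unless all clusters are triangles. The case $k=q$ holds because a system of type $q$ exists.

Let $k<q$. We first note that $H^{j-1}(G_\bC,W)=0$ for all $Q$-modules $W$ and all $\bC$ of type $k$. Indeed, let $E$ be a composition factor with non-zero cohomology. All twists act trivially on $E$. In Lemma \ref{enlarge}, each of the $k$ edges must therefore be enlarged, and this exhausts $Q$. So the groups of the other $j$ clusters act through $L$, which is non-trivial on each of them. By the K\"unneth formula, $E$ has no cohomology below degree $j$.

It follows that $H^j(G_\bC,-)$ is left exact on $Q$-modules. Injectivity thus passes to extensions, and we may assume $W$ irreducible. It is non-trivial, since $k+1$ disjoint edges cannot all be enlarged by $Q$. Choose $v$ such that $W$ has no $F_v$-invariants. By \eqref{hs} and induction, a class $\xi\ne0$ has non-zero image in $H^{j-1}(G_\bC,H^1(F_v,W))$ for some $\bC$ of type $k+1$.

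Project $H^1(F_v,W)$ onto the sum of those $H^1(F_\alpha,W)$ for which $\alpha$ is a packet at an edge of $\bC$. By \eqref{res} and Lemma \ref{enlarge}, on each composition factor of the kernel the twist of one of the $k+1$ edges acts by $[1]$. So the kernel has no cohomology, and $\xi$ has non-zero image in $H^{j-1}(G_\bC,H^1(F_\alpha,W))$ for one such $\alpha$. By naturality of \eqref{hs}, the restriction of $\xi$ to $G_{\bC^\alpha}$ is non-zero. The system $\bC^\alpha$ has type $k$.
\end{proof}

If $\tau\ge 3q$ and $|Q|\le q$, then $\tau(\G-Q)\ge2q$, so the hypothesis holds. From now on, we take $\k=\C$ in (T), unless stated otherwise. By \cite{MP}, both $H^1(A_3)$ and $H^1(D_4)$ are lines. They restrict non-trivially to some triangle, by Corollary \ref{vanish} and Proposition \ref{detect}. By symmetry, they do so to every triangle.

\begin{prop}\label{critical}
Let $\tau=3q$ and $H^q(\A)\ne0$. Then $\G$ is one of the graphs listed in Theorem \ref{A}(3), and $\dim H^q(\A)=1$.
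\end{prop}

\begin{proof}
Fix $\xi\ne0$ in $H^q(\A)$, and call a triangle flat \emph{active} if $\xi$ restricts non-trivially to it. By Corollary \ref{vanish} and Proposition \ref{detect}, there is an active flat $X$. Let $R$ be the set of vertices outside its triangles.

For each flat $X'\subset X$, the restriction of $\xi$ to $\A_{X'}$ is non-zero, so $3$ divides $|\A_{X'}|$. Taking $X'=X\cap H$ with $H\in\A$, we draw two conclusions. First, $R$ carries no loops and contains no edges. Second, each edge from $r\in R$ to a triangle $T$ of $X$ lies in a copy of $A_3$ on $T\cup r$ which contains $T$. In particular, the three pairs from $r$ to $T$ are then all simple edges or all double edges.

In the second situation $\A_{X'}=A_3\times A_2^{q-1}$. By the remark preceding the proposition, \emph{exchanging} $r$ with any vertex of $T$ produces another active flat.

Now $V\setminus R$ is a vertex cover of size $3q=\tau$. By minimality, each vertex $a$ of each triangle $T$ has a neighbor $r\in R$. After exchanging $a$ and $r$, the new set $R$ again contains no edges. So $r$ is the only neighbor of $a$ in $R$. We denote it by $r(T)$, since it depends only on $T$.

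For $r\in R$, let $\Delta$ consist of $r$ and the triangles $T$ with $r(T)=r$. Exchange $r$ with some $a\in\Delta-r$, and let $T'$ be a triangle of $X$ not containing $a$. The unique neighbor of $T'$ in the new set $R$ must be $a$ if $r(T')=r$, and it is $r(T')$ otherwise. Thus the neighbors of $a$ are exactly the other vertices of $\Delta$. So $\Delta$ is a connected component on $3k+1$ vertices, any two of which are adjacent.

Repeated exchanges reach every partition of $\Delta$ into one vertex and $k$ triples. Hence $\Delta$ has no loops, so $k\ge1$, and its edges are all simple or all double. If they are double, we get $D_{3k+1}$. If they are simple, every triple of vertices carries a triangle. Changing signs so that the edges at $r$ become $x_a=x_r$, we then get $A_{3k}$.

For these graphs, any two triangle flats are joined by a sequence of moves, each taking place inside a localization $A_3\times A_2^{q-1}$ or $D_4\times A_2^{q-1}$. These moves preserve activity. So restriction to one fixed triangle flat is injective on $H^q(\A)$.
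\end{proof}

\begin{remark}\label{typeA}
For an unsigned complete graph, Section \ref{elim} and Proposition \ref{detect} hold with the braid arrangement in place of $\TB_V$. The proofs are the same, with the signs and the puncture $0$ omitted.
\end{remark}

\section{Independent sets and degree two}

\subsection{}\label{indep}
Let $I\subset V$ be a set of pairwise non-adjacent vertices, possibly with loops. Put $Z=V\setminus I$ and $\B=\A\cup\TB_Z$. Let $Y$ be a flat of $\TB_Z$, regarded in $\C^V$, lying in no hyperplane of $\A$.

The arrangement $\B^Y$ is fiber-type. Forgetting the coordinates in $I$ exhibits a normal subgroup $\prod_{v\in I}F'_v$ of $P(\B^Y)$. Here $F'_v$ is free on the punctures coming from edges and loops at $v$. If $F'_v$ acts non-trivially on $L$, it has cohomology in degree one only. The K\"unneth formula and the Hochschild--Serre spectral sequence give the next lemma.

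\begin{lemma}\label{fiber}
If each $v\in I$ has a puncture whose weight in $\B^Y$ is not divisible by $d$, then $H^i(\B^Y)=0$ for $i<|I|$.
\end{lemma}

Suppose that $\Pi$ is counted by $\kappa_d$, where $d>1$, and let $J$ be the set of one or two vertices in its equation. For each $H\in\A$, a second hyperplane of $\A$ contains $\Pi\cap H$. The list of rank two flats of $\TB_V$ then shows that
\begin{equation}\label{J}
\text{$J$ is a vertex cover, and each vertex outside $J$ is adjacent to all of $J$.}
\end{equation}
Also $\kappa_d=0$ for $d\ge4$, since a rank two flat lies in at most four hyperplanes of $\TB_V$.

\begin{prop}\label{three}
If $\G$ has three pairwise non-adjacent vertices, then $H^1(\A)=0$ and $\dim H^2(\A)=\kappa_d$, in both settings.
\end{prop}

\begin{proof}
Let $I$ consist of these vertices. By Lemma \ref{fiber}, $H^i(\B)=0$ for $i\le2$. By \eqref{J}, all hyperplanes counted by $\kappa_d$ belong to $\TB_Z$. They are exactly the $\Pi\in\B\setminus\A$ on which all restricted weights are divisible by $d$. Repeated use of \eqref{gysin} gives $H^1(\A)=0$ and $\dim H^2(\A)\le\kappa_d$.

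In (T), $H^2(\A)$ is the second cohomology of $M$ with supports in the union of the hyperplanes of $\B\setminus\A$. Removing the singular locus of this union, which has codimension at least two in $M$, does not change that group. The Thom isomorphism then identifies it with $\bigoplus_\Pi H^0(\B^\Pi)$, which has dimension $\kappa_d$. Equality in (M) follows from \eqref{modular}.
\end{proof}

\begin{prop}\label{noncomplete}
Let $\G$ be unsigned and $2$-connected, with $\ell\ge5$. Assume that it is neither complete nor a $K_{2,m}$. Then $H^2(\A)=0$, unless $d=3$ and $\G$ is $K_5$ minus an edge. In that case $\dim H^2(\A)=1$.
\end{prop}

\begin{proof}
Choose non-adjacent vertices $u,v$, and put $Z=V\setminus\{u,v\}$. The set $Z$ contains an edge, since $\G\ne K_{2,m}$. Let $\B$ be obtained from $\A$ by adjoining the missing hyperplanes $x_a=x_b$ with $a,b\in Z$. By \eqref{J}, none of them is counted by $\kappa_d$. So $H^2(\A)$ embeds in $H^2(\B)$, by \eqref{gysin}. As in \S\ref{indep},
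\[
H^2(\B)=(L_Z\otimes R_u\otimes R_v)^{P}.
\]
Here $P$ is the group of the braid arrangement on $Z$, the character $L_Z$ is given by the edges in $Z$, and $R_u$ is $H^1(F'_u,L)$ with the factor $L_Z$ removed.

The module $R_u$ depends only on the set $\Nb(u)$ of the $k\ge2$ neighbors of $u$. In (T), it is the reduced Burau representation on these strands, up to duality, and half twists have eigenvalues $-t,1,\dots,1$. In (M), it is $\k^{\Nb(u)}$ modulo constants, and $z_{ab}$ acts by $1-(a\,b)$ for $a,b\in\Nb(u)$. In both settings, $z_{ab}$ has all eigenvalues $[0]$, apart from one eigenvalue $[2]$ when $a,b\in\Nb(u)$.

Suppose $H^2(\A)\neq 0$. Then there are composition factors $E_u$ of $R_u$ and $E_v$ of $R_v$ with $E_u^*\cong L_Z\otimes E_v$. Let $ab$ be an edge in $Z$. On the left side, the eigenvalues of $z_{ab}$ are $[0]$, with at most one exception $[-2]$. On the right side they are $[1]$, with at most one exception $[3]$. This leaves two possibilities: $d=3$ and $\dim E_u\le 2$, or $d=5$ and both factors are non-trivial of dimension one.

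For these $d$, the module $R_u$ is irreducible if $d\nmid k$. Otherwise it has a trivial factor and a non-trivial irreducible factor of dimension $k-2$. This is classical for the symmetric group, and for the braid group it is in \cite{Fo}. It applies to $P$ in (T) because $t^2\ne1$, so a half twist acts as a polynomial in its square.

If $d=5$, we get $\Nb(u)=\Nb(v)=\{a,b\}$ for every edge $ab$ in $Z$. A third vertex of $Z$ would then be isolated, which is excluded.

Let $d=3$. No factor has dimension $2$. So $E_u$ is trivial, or else $k\le3$ and $E_u$ is the character with value $[2]$ on the pairs in $\Nb(u)$. The same holds for $E_v$. Since $L_Z\otimes E_u\otimes E_v$ is trivial, the edge set of $Z$ is the disjoint union of the sets of pairs belonging to the non-trivial factors.

If both factors are non-trivial, $\G$ is a union of two complete graphs with at most one common vertex, and is not $2$-connected. So exactly one is non-trivial, say $E_u$. A vertex of $Z\setminus\Nb(u)$ would have degree at most one. Hence $Z=\Nb(u)$ is a triangle. Since $3$ divides $n=6+|\Nb(v)|$, the graph is $K_5$ minus an edge.

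For this graph, $\A=\B$ and $R_u=R_v$ has dimension two. The character $L_Z\otimes\bigwedge^2R_u$ is trivial, so $H^2(\A)=\operatorname{End}_P(R_u)$. The two factors of $R_u$ are distinct. The extension is non-split, since the half twists, or the transpositions, do not commute on $R_u$. So $\operatorname{End}_P(R_u)=\k$.
\end{proof}

\begin{prop}\label{complete}
For $K_5$, the group $H^2(\A)$ has dimension $2$ if $d=2$. For $K_6$, it has dimension $1$ if $d=3$. For all other $d$, it vanishes.
\end{prop}

\begin{proof}
We use Remark \ref{typeA}. For $K_6$, Corollary \ref{vanish} leaves only $d=3$. For $K_5$, we need $d\mid10$. By Lemmas \ref{descent} and \ref{enlarge}, $d$ must also divide $e(C')$ for a cluster of at most four vertices, so $d\mid 6$. Thus $d=2$. In view of \eqref{modular}--\eqref{ex2}, it remains to prove the upper bounds in (M).

Fix vertices $u,v$. The module $H^1(F_u,L)$ has no $F_v$-invariants. For $K_5$, the reason is that the generators of $F_v$ have only the eigenvalue $[1]$. For $K_6$, the module is irreducible and $F_v$ acts non-trivially. By \eqref{hs}, $H^2(\A)$ is the space of invariants in $W=H^1(F_v,H^1(F_u,L))$.

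Let $\bC$ consist of one edge of $K_5-\{u,v\}$, or of two disjoint edges of $K_6-\{u,v\}$. The invariants lie in the joint generalized $[0]$-eigenspace of the twists of $\bC$ on $W$. Applying \eqref{res} twice, we identify this eigenspace with
\[
\bigoplus H^1\big(F_\alpha,H^1(F_{\alpha'},L)\big).
\]
The sum runs over the ways of adding $v$ and $u$ to the clusters so that $d$ divides every $e(C')$. The kernels of \eqref{res} do not contribute, since both vertices are needed for this. For $K_5$ there is one way; the free groups have ranks $2$ and $3$, and the summand has dimension $2$. For $K_6$ there are two ways, each giving a line. In both cases $\dim H^2(\A)\le2$.

Finally, the alternating group on six letters has no non-trivial representation of dimension at most two in characteristic $3$, because it is simple and $SL_2(\k)$ has only one involution. It therefore acts trivially on $H^2(\A(K_6))$. It also permutes the triangle flats transitively. By Proposition \ref{detect}, restriction to a single triangle flat is injective, so the dimension is at most $1$.
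\end{proof}

\section{Proof of Theorems A, B and C}

\subsection{}
\textbf{Proof of Theorem \ref{A}.}

\emph{Part} (1). Combine Corollary \ref{vanish} with \eqref{wang}.

\emph{Part} (2). By Corollary \ref{vanish}, $\beta_{i,p}=0$ for all $i\le q$ and all $p$. Let $\k$ be any algebraically closed field, and let $h$ be the monodromy on $H^i(F,\k)$, where $i\le q$. Corollary \ref{vanish} in (T) over $\k$, together with the twisted Wang sequence, shows that $h$ is unipotent. In characteristic zero this gives $h=1$, since $h$ has finite order.

In characteristic $p$, consider the untwisted Wang sequence. The restriction $\rho\colon H^i(M,\k)\to H^i(F,\k)$ has image $\ker(h-1)$. The connecting map $\delta\colon H^i(F,\k)\to H^{i+1}(M,\k)$ has kernel $\operatorname{im}(h-1)$. Up to sign, $\delta\rho$ is multiplication by $\omega=\sum a_H$. If $\rho(y)\in\operatorname{im}(h-1)$, then $\omega y=0$. Since $\beta_{i,p}=0$, the class $y$ is a multiple of $\omega$, and so $\rho(y)=0$. Thus the kernel and the image of the nilpotent map $h-1$ meet trivially, and again $h=1$.

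The Wang sequence now gives
\[
\dim H^i(F,\k)+\dim H^{i-1}(F,\k)=\dim H^i(M,\k)\qquad(i\le q).
\]
The right side does not depend on $\k$, so neither does $\dim H^q(F,\k)$. Hence $H_q(F,\Z)$ is torsion-free. Its monodromy is trivial, because this is true over $\C$.

\emph{Part} (3). By Proposition \ref{critical}, both numbers vanish for graphs outside the list, and are at most $1$ for graphs in it. By \eqref{ex3}, $H^k(A_{3k})\ne0$ in (T). Squaring the coordinates exhibits the complement of $A_{3k}$ as the quotient of the complement of $D_{3k+1}$ by a finite group, compatibly with the defining polynomials. By transfer, $H^k(D_{3k+1})\ne0$ as well. The integers $k$ of the components add up to $\tau/3=q$. So $H^q(\A)\ne0$ for the listed graphs, by the K\"unneth formula. Since $b_{q-1,3}=0$, we get $1\le b_{q,3}\le\beta_{q,3}\le1$ from \eqref{wang} and \eqref{modular}.

\emph{Part} (4). This follows from the first three parts.

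\subsection{}
\textbf{Proof of Theorem \ref{B}.}

\emph{Part} (1). Let $d>1$ and $b_{q,d}\ne0$. By Corollary \ref{vanish}, $\tau\le3q$. The complement $I$ of a smallest vertex cover therefore has more than $q$ elements. By Lemma \ref{strata}, with $\B$ as in \S\ref{indep}, we have $H^{q-2c}(\B^Y)\neq0$ for a flat $Y$ of $\TB_Z$ of codimension $c$, where $0\le c\le\lfloor q/2\rfloor$. By Lemma \ref{fiber}, $d$ divides the weight of some puncture of some $v\in I$.

This weight is positive. For a non-zero puncture it is at most $c+1$, the largest possible size of a class. At most $c$ coordinates vanish on $Y$, so the weight of the puncture $0$ is at most $2c+1$, and at most $c$ for an unsigned graph. Both inequalities follow.

\emph{Part} (2). Let $I$ have $m>q$ elements. In the unsigned case, take $\G=K_{d,m}$ with parts $Z$ and $I$. Let $Y$ be the flat on which the coordinates in $Z$ coincide, so that $c=d-1$. In the general case, let $Z$ have $c=\lfloor d/2\rfloor$ elements. Join each vertex of $I$ to each vertex of $Z$ by a double edge, and put loops on all of $I$ if $d$ is odd. Let $Y$ be the flat on which the coordinates in $Z$ vanish. In both cases $2c\le q$.

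The space $M\cap Y$ has the homotopy type of $(\C^*)^m$, and the local system is trivial on it. Its complement $M\setminus Y$ is stratified by the complements of the arrangements $\B^{Y'}$, for flats $Y'\not\subset Y$ of $\TB_Z$. Lemma \ref{fiber} applies to each of these. By the Gysin sequences, $M\setminus Y$ has no twisted cohomology below degree $m$, and so $\dim H^i(\A)=\binom{m}{i-2c}$ for $i<m$. Now \eqref{wang} gives
\[
b_{q,d}=\binom{m-1}{q-2c}>0 .
\]

\subsection{}
\textbf{Proof of Theorem \ref{C}.}
By \eqref{wang}, it suffices to show that $H^1(\A)=0$ and to compute $\dim H^2(\A)$, in both settings and for all $d>1$.

\emph{Part} (1). If $\tau\ge7$, both groups vanish by Corollary \ref{vanish}, and $\kappa_d=0$ by \eqref{J}. If $\tau\le6$, there are $\ell-\tau\ge3$ pairwise non-adjacent vertices, and Proposition \ref{three} applies.

\emph{Part} (2). By \cite{MP} and the elementary cases of rank at most two, an unsigned graph has $H^1\ne0$ only if $d=3$ and the graph is $K_3$ or $K_4$. In those cases $H^1$ is a line. In particular $H^1(\A)=0$ in rank at least $4$.

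The arrangement $\A$ is the product of the arrangements of the blocks of $\G$, up to an empty factor, and each of them has $H^0=0$. So the K\"unneth formula settles all graphs with more than one block. There remain the $2$-connected graphs with $\ell\ge5$. For $K_{2,m}$, use Proposition \ref{three}, noting that $\kappa_2=1$ and $\kappa_3=0$. The other non-complete graphs are covered by Proposition \ref{noncomplete}. The graphs $K_5$ and $K_6$ are covered by Proposition \ref{complete}, and $K_\ell$ with $\ell\ge7$ by Theorem \ref{A}.

\end{document}
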